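\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\recall}[1]{\par\smallskip\noindent\emph{Recall.} #1\par\smallskip}
\newcommand{\upshot}[1]{\par\smallskip\noindent\textbf{Upshot.} #1\par\smallskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Gt}{\Gamma_\vartheta}
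\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}

\title[Beyond the cubic moment]{Solutions of $x_1^2+x_2^2-x_3^2=D$ with small $x_3$:\\ beyond the cubic moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Baier proved asymptotic formulas for smoothed counts of the integer solutions of $x_1^2+x_2^2-x_3^2=D$ with $|x_3|\ll M$. They hold for $M\ge D^{4/9+\eps}$ when $D$ is a non-square discriminant, and for $M\ge n^{71/96+\eps}$ when $D=n^2$.

We extend these ranges unconditionally to $M\ge D^{7/16+\eps}$ and $M\ge n^{2/3+\eps}$. For $D=f^2D_0$ with $D_0$ fundamental, the first exponent decreases further as the conductor $f$ grows, and it reaches $1/3$ at $f=D_0^{1/4}$.

The main input is the bound $O(D^\eps(T^2+D^{5/12}T^{1/3}))$ for the first moment of $L(1/2,u_j\otimes\chi_D)$ over the Maass forms with $t_j\le T$. It takes the place of the cubic moment, from which the exponent $4/9$ came.
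\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
Fix a smooth even function $\Phi$ supported in $[-2,2]$, and let $1\le M\le\sqrt D$. We give each integer solution of
\begin{equation}\label{eq}
x_1^2+x_2^2-x_3^2=D
\end{equation}
the weight $\Phi(x_3/M)$. Let $\Rr_r(D)$ be the total weight of the solutions with $x_3\equiv r\bmod2$, and put $\Rr=\Rr_0+\Rr_1$. Let $N(D)$ be the total weight of those with $x_2\equiv x_3\bmod 2$; these correspond to the binary quadratic forms of discriminant $D$. If $D\equiv5\bmod8$, then $\Rr(D)=2N(D)$. We seek asymptotic formulas with $M$ as small as possible.

Put $\Psi_0=\int_\R\Phi(x/M)\dd x$. For a non-square discriminant $D=f^2D_0$, with $D_0>1$ fundamental, the quantity to be bounded is
\[
\Ee(D)=N(D)-\frac6\pi L(1,\chi_{D_0})\,\mathfrak h_{D_0}(f)\,\Psi_0,\qquad
\mathfrak h_{D_0}(f)=\frac1f\sum_{d\mid f}\mu(d)\chi_{D_0}(d)\sigma\Big(\frac fd\Big)\ge1 .
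\]
If $\int\Phi\ne0$, the main term has size $MD^{o(1)}$, by Siegel's theorem. We write $\theta=7/64$ for the Kim--Sarnak exponent \cite{Kim}, and $e(x)=e^{2\pi ix}$. Implied constants may depend on $\Phi$ and $\eps$, and $\eps>0$ need not be the same at each occurrence.

\subsection{Previous work and related problems}
Friedlander and Iwaniec \cite{FI} reached $M\ge D^{1/2-1/1332}$ for square-free $D\equiv5\bmod8$. The best results so far are due to Baier \cite{Ba}, who proved
\begin{equation}\label{old}
\Ee(D)\ll D^\eps f^{1+\theta}D_0^{2/3}M^{-1/2}.
\end{equation}
This gives the range $M\ge D^\eps f^{71/96}D_0^{4/9}$. Its exponent in terms of $D$ is $4/9$ for $f=1$, and $71/192$ for bounded $D_0$. For $D=n^2$ he obtained the range $M\ge n^{71/96+\eps}$. He observed that the Lindel\"of and Ramanujan conjectures together would give $M\ge D^{1/3+\eps}$ in all cases, and he asked for an improvement of $71/96$ \cite[\S7.2]{Ba}.

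The exponent $4/9=1/2-1/18$ also appears for closed geodesics in shrinking balls \cite{Hu}, and in the work of Humphries and Radziwi\l\l\ \cite{HR} on the analogue of \eqref{eq} for the sphere. In all three works it comes from the cubic moment of Conrey and Iwaniec \cite{CI}, in the hybrid forms of \cite{Yo,AW}.

\subsection{Main results}

\begin{theorem}[Non-square discriminants]\label{thm:ns}
Let $D=f^2D_0>0$ be a non-square discriminant and $1\le M\le\sqrt D$. Put $\Xi=\min\{f^\theta,(1+MD_0^{-1/2})^{1/2}\}$. Then
\begin{align}
\Ee(D)&\ll D^\eps\,\Xi\,\big(D^{1/2}M^{-1/2}+D^{1/12}D_0^{5/24}M^{1/3}\big),\label{new1}\\
\Ee(D)&\ll D^\eps D_0^{1/2}\big(D^{1/2}M^{-1/2}+f^{1/4}M^{1/2}\big).\label{new2}
\end{align}
\end{theorem}

The choice $\Xi\le f^\theta$ already gives the range $M\ge D^\eps\max(f^{71/96}D_0^{1/3},f^{53/128}D_0^{7/16})$, which contains that of \eqref{old} for every $f$. For $f=1$ the bound \eqref{new1} is smaller than \eqref{old} when $M<D^{9/20}$; above this point \eqref{old} remains the better one.

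\begin{corollary}[Ranges]\label{cor}
For each $\eps>0$ there is $\eta>0$ such that $\Ee(D)\ll MD^{-\eta}$ in each of the following cases, where $M\le\sqrt D$.
\begin{enumerate}[label=(\alph*)]
\item $D$ is any non-square discriminant and $M\ge D^{7/16+\eps}$.
\item $f\le D_0^{1/4}$ and $M\ge D^{1/8+\eps}D_0^{5/16}$.
\item $f\ge D_0^2$ and $M\ge D^{1/3+\eps}D_0^{1/3}$.
\end{enumerate}
For $D\equiv5\bmod8$ this gives an asymptotic formula for the full count $\Rr(D)$ in the same ranges.
\end{corollary}

In (b) with $f\asymp D_0^{1/4}$, and in (c) with $D_0$ bounded, the range is the one predicted by the Lindel\"of and Ramanujan conjectures, $M\ge D^{1/3+\eps}$. The same is true for all squares. Let
\[
\Mm_r(n;M)=\frac4\pi\int_\R\Phi\Big(\frac xM\Big)\log\sqrt{n^2+x^2}\dd x+C_r(n)\Psi_0
\]
be the main term of \cite[Theorem~6]{Ba}, in which $C_r(n)\ll\log\log(3n)$ is explicit.

\begin{theorem}[Square discriminants]\label{thm:sq}
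For $n\ge1$, $r\in\{0,1\}$ and $1\le M\le n$,
\[
\Rr_r(n^2)=\Mm_r(n;M)+O\big(n^{1+\eps}M^{-1/2}+n^{1/4+\eps}M^{1/2}\big).
\]
In particular, $\Rr_r(n^2)=(4/\pi)(\log n)\Psi_0+O(M\log\log(3n))$ for $n^{2/3+\eps}\le M\le n$.
\end{theorem}

The exponent $7/16$ rests on a new moment bound. Let $\{u_j\}$ be an orthonormal basis of real Hecke--Maass cusp forms for $\Gamma=\mathrm{PSL}_2(\Z)$, with spectral parameters $t_j$ and harmonic weights $\alpha_j$ (Subsection~\ref{sec:kuz}). For a fundamental discriminant $D>1$ put
\[
S_D(T)=\sum_{t_j\le T}\alpha_jL(\tfrac12,u_j\otimes\chi_D)+\int_{-T}^T\frac{|L(\frac12+it,\chi_D)|^2}{|\zeta(1+2it)|^2}\dd t .
\]
Every term here is non-negative.

\begin{theorem}[First moment]\label{thm:moment}
For $T\ge1$ we have $S_D(T)\ll D^\eps\big(T^2+D^{5/12}T^{1/3}\big)$.
\end{theorem}

Up to $(DT)^\eps$, the cubic moment and H\"older's inequality give $D^{1/3}T^2$, and a trivial estimate in the trace formula gives $T^2+D^{1/2}$. Theorem~\ref{thm:moment} saves a power over both when $D^{1/20+\eps}<T<D^{1/4-\eps}$.

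\subsection{The strategy in a nutshell}
Take $f=1$ and $T=\sqrt D/M$.

\emph{Step 0: the target.} Baier's exact formula and the Cauchy--Schwarz inequality bound $|\Ee(D)|^2$ by about $\sqrt D\,S_D(T)/T$. Hence we need $S_D(T)$ to be smaller than $\sqrt D/T$. The cubic moment achieves this for $T<D^{1/18}$, and Theorem~\ref{thm:moment} for $T<D^{1/16}$.

\emph{Step 1: raising the level.} By positivity, $S_D(T)$ is bounded by the corresponding moment for $\Gamma_0(p)$, for any prime $p\nmid D$.

\emph{Step 2: Kloosterman fractions.} The Kuznetsov and Poisson formulas turn the latter moment into a main term of size $pT^2$ and, essentially, the sum
\[
\frac{pT^2}{\sqrt D}\,\chi_D(p)\sum_{|pcd|\le D/T^2}\chi_D(cd)\,e\Big(\frac{D\,\overline{pd}}c\Big).
\]
The trivial bound for this expression is $\sqrt D$.

\emph{Step 3: averaging over the level.} We average over $p\asymp V$ and remove $\chi_D(cd)$ by the Cauchy--Schwarz inequality. The diagonal saves $V^{1/2}$. The off-diagonal terms are sums of Kloosterman sums for $\Gamma_0(p_1p_2)$, and we apply the Kuznetsov formula a second time. The $D$-th Fourier coefficients which then appear are bounded in mean square, so no loss $D^\theta$ occurs.

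\emph{Step 4: the conductor.} The Hecke eigenvalues at $f$, or at $n$, are also estimated on average. This requires a large sieve inequality weighted by the values $u_j(i)^2$.

\subsection{What is new}
The exact formulas and main terms are those of \cite{Ba}. Averaging over the level, followed by the Cauchy--Schwarz inequality, is the method of Iwaniec \cite{Iw1}, which Duke \cite{Du} extended to Maass forms; see also \cite{AA,Wa}. The spectral treatment of averaged incomplete Kloosterman sums is due to Deshouillers and Iwaniec \cite{DI}. Its most recent application to Kloosterman fractions is by Pascadi \cite{Pa}. The mean square of a single Fourier coefficient was used to avoid the Ramanujan conjecture by Blomer and Mili\'cevi\'c \cite{BM}. Lemma~\ref{lem:i} is a case of the amplified pre-trace method of Iwaniec and Sarnak \cite{IS}.

The contribution of this paper is to combine these tools so that the bound in Theorem~\ref{thm:moment} grows only like $T^{1/3}$. This slow growth is what allows a bound that is weaker than the Weyl bound in $D$ to enlarge the range of $M$.

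\subsection{Plan of the paper}
Section~\ref{sec:prelim} lists the cited results, as Facts. Section~\ref{sec:level} carries out Steps~1 and~2. Section~\ref{sec:frac} carries out Step~3 and proves Theorem~\ref{thm:moment}. Sections~\ref{sec:ns} and~\ref{sec:sq} treat non-square and square discriminants, and Section~\ref{sec:open} says what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Kuznetsov formula}\label{sec:kuz}
Let $q$ be square-free. We expand forms on $\Gamma_0(q)$ at the cusps $\fa\in\{\infty,0\}$, using $\sigma_\infty z=z$ and $\sigma_0z=-1/(qz)$. The spectrum $\Ss(q)$ is the measure space consisting of
\begin{itemize}
\item an orthonormal basis of Maass cusp forms, with counting measure;
\item the Eisenstein series $E_{\mathfrak c}(\cdot,1/2+it)$ of all cusps $\mathfrak c$, with measure $\dd t/4\pi$;
\item orthonormal bases of holomorphic cusp forms of even weights $k$, with counting measure.
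\end{itemize}
For $g$ of the first two kinds, with eigenvalue $1/4+t_g^2$, we write the non-constant part of $g(\sigma_\fa z)$ as
\[
\sqrt{y\cosh\pi t_g}\sum_{n\ne0}\nu_{g\fa}(n)K_{it_g}(2\pi|n|y)e(nx).
\]
For holomorphic $g$ we put $t_g=k-1$. For $n>0$ we let $\nu_{g\fa}(n)$ be the $n$-th coefficient at $\fa$ times $\sqrt{(k-1)!}\,(4\pi n)^{(1-k)/2}$, and for $n<0$ we let it be $0$.

We choose all $g$ to be Hecke eigenfunctions away from $q$. Their eigenvalues $\lambda_g(m)$ are real, and for $(m,q)=1$,
\begin{equation}\label{hecke}
\lambda_g(m)\nu_{g\fa}(n)=\sum_{\ell\mid(m,n)}\nu_{g\fa}\Big(\frac{mn}{\ell^2}\Big),\qquad
\nu_{g\fa}(mn)=\sum_{\ell\mid(m,n)}\mu(\ell)\lambda_g\Big(\frac m\ell\Big)\nu_{g\fa}\Big(\frac n\ell\Big).
\end{equation}
In level one we write $\nu_j(n)$ and $\lambda_j(n)$ for $g=u_j$, and we put $\alpha_j=|\nu_j(1)|^2$. For the Eisenstein series $E(\cdot,1/2+it)$ of level one, $|\nu(1)|^2=4|\zeta(1+2it)|^{-2}$.

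\begin{fact}[Kuznetsov formula]\label{F:kuz}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item (\cite[Theorem~1]{DI}, \cite[Lemma~4.5]{Dr}; for the Kloosterman sums see \cite[\S2.3]{KY}.) Let $\phi$ be smooth on $[0,\infty)$ with $\phi(0)=\phi'(0)=0$, and let $\phi$ and its derivatives decay rapidly. For $m,n\ge1$,
\[
\sum_{(c,q)=1}\frac{S(m\bar q,\pm n;c)}{c\sqrt q}\,\phi\Big(\frac{4\pi\sqrt{mn}}{c\sqrt q}\Big)=\int_{\Ss(q)}\phi^\pm(t_g)\,\overline{\nu_{g\infty}(m)}\,\nu_{g0}(\pm n)\dd g .
\]
Here $\phi^\pm$ are Bessel transforms of $\phi$, with a separate formula for holomorphic $g$. With an absolute constant $\kappa>0$,
\[
\phi^-(t)=\kappa\cosh(\pi t)\int_0^\infty K_{2it}(x)\phi(x)\frac{\dd x}x .
\]
\item (\cite[Lemma~7.1]{DI}, \cite[Lemma~2.1]{BHM}.) If $\phi$ is supported on $x\asymp X$ and $\phi^{(j)}\ll_jX^{-j}$, then on all of $\Ss(q)$, exceptional eigenvalues included,
\[
\phi^\pm(t_g)\ll\frac{(1+X^{-1/2})\log(2+X)}{1+X}\Big(1+\frac{|t_g|}{1+X}\Big)^{-5/2}.
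\]
\end{enumerate}
\end{fact}

\begin{fact}[Mean squares]\label{F:ls}
Let $R\ge1$.
\begin{enumerate}[label=(\alph*)]
\item (\cite[Theorem~2]{DI}.) For $L\ge1/2$ and $\fa\in\{\infty,0\}$,
\[
\int_{|t_g|\le R}\Big|\sum_{L<n\le2L}b_n\nu_{g\fa}(\pm n)\Big|^2\dd g\ll\Big(R^2+\frac{L^{1+\eps}}q\Big)\sum_n|b_n|^2 .
\]
\item (\cite[Lemma~12]{BM}, a consequence of Weil's bound.) For $n\ge1$, summing over Maass cusp forms,
\[
\sum_{|t_g|\le R}|\nu_{g\infty}(n)|^2\ll(nqR)^\eps\Big(R^2+\frac{(n,q)^{1/2}n^{1/2}}q\Big).
\]
\end{enumerate}
\end{fact}

If $(n,q)=1$, then (b) holds for the whole of $\Ss(q)$. Indeed, the holomorphic forms and the Eisenstein series satisfy $|\lambda_g(n)|\le\tau(n)$, so (a) applies to them.

\subsection{\texorpdfstring{$L$}{L}-functions}

\begin{fact}[Central values]\label{F:L}
Let $\chi=\chi_D$, where $D\ge1$ is $1$ or a fundamental discriminant.
\begin{enumerate}[label=(\alph*)]
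\item Let $g$ be a Maass newform on $\Gamma_0(q)$ with $(q,D)=1$, of parity $\epsilon_g=\pm1$, and with $g\circ\sigma_0=\eta_gg$. Then $L(s,g\otimes\chi)$ has root number $\epsilon_g\eta_g\chi(q)$ by Atkin--Lehner theory, and $L(1/2,g\otimes\chi)\ge0$ by \cite{Gu}.
\item (Approximate functional equation, \cite[Theorem~5.3]{IK}.) For $R\ge1$ and $R<t_j\le2R$,
\[
L(\tfrac12,u_j\otimes\chi)\ll1+(RD)^\eps\int_\R\Big|\sum_{m\le(RD)^{1+\eps}}\frac{\lambda_j(m)\chi(m)}{m^{1/2+\eps+iv}}\Big|e^{-v^2/2}\dd v .
\]
\end{enumerate}
\end{fact}

\subsection{The exact formulas}
Put $\delta=M/\sqrt D$. Both formulas involve a transform $h$ of $\Phi$, which satisfies on the spectrum \cite[\S4.3]{Ba}
\begin{equation}\label{h}
h(t)\ll_A\delta(1+\delta|t|)^{-A}\qquad(A\ge0).
\end{equation}

\begin{fact}[Non-square case; {\cite[\S2.7, \S5.2]{Ba}}]\label{F:ns}
With $\chi=\chi_{D_0}$,
\[
\Ee(D)=\sum_jh(t_j)A_j(f)u_j(i)\Tr(u_j)+\frac1{4\pi}\int_\R h(t)A(f,t)E(i,\tfrac12+it)\Tr\big(E(\cdot,\tfrac12-it)\big)\dd t .
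\]
Here $|A_j(f)|\le\sqrt f\sum_{d\mid f}|\lambda_j(d)|$, $|A(f,t)|\le\tau(f)^2\sqrt f$, and $E(i,s)=2\zeta(s)L(s,\chi_{-4})/\zeta(2s)$. The traces $\Tr$, taken over the closed geodesics of discriminant $D_0$, satisfy
\[
|\Tr(u_j)|^2\ll\frac{\sqrt{D_0}}{t_j}\,\alpha_jL(\tfrac12,u_j)L(\tfrac12,u_j\otimes\chi),\qquad
|\Tr(E(\cdot,\tfrac12-it))|^2\ll\frac{\sqrt{D_0}}{1+|t|}\,\frac{|\zeta(\frac12+it)L(\frac12+it,\chi)|^2}{|\zeta(1+2it)|^2}.
\]
\end{fact}

The square case also needs the theta group $\Gt\subset\Gamma$, which is conjugate to $\Gamma_0(2)$ by $z\mapsto2z+1$. Let $G\in\{\Gamma,\Gt\}$, and put $w_\Gamma=1$ and $w_{\Gt}=2$. When $G=\Gt$, we let $\{u_j\}$ be an orthonormal basis of real cusp forms for $\Gt$, even or odd, which are Hecke eigenfunctions away from $2$, and we let $\nu_j(m)$ be the coefficients of $u_j(2z)$. Up to sign these are coefficients on $\Gamma_0(2)$. So Fact~\ref{F:ls} applies to them, and $\nu_j(2^am)=\nu_j(2^a)\lambda_j(m)$ for odd $m$.

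\begin{fact}[Square case; {\cite[\S6]{Ba}}]\label{F:sq}
Put $\Ee_r(n;M)=\Rr_r(n^2)-\Mm_r(n;M)$ and $\Ee_*=\Ee_0+\Ee_1$. For $(n,w_G)=1$ and $1\le M\le n$ there are quantities
\[
\Ee_G(n;M)=\sum_{u_j\ \mathrm{even}}h(t_j)A_j(n)u_j(i)P_j+O(n^{1/2+\eps}),\qquad P_j=\int_0^\infty u_j(iy)\frac{\dd y}y,
\]
with $|A_j(n)|\le\sqrt n\sum_{d\mid n}|\lambda_j(d)|$, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item For odd $n$, $\Ee_0=2\Ee_{\Gt}$ and $\Ee_1=\Ee_\Gamma-\Ee_{\Gt}$.
\item For even $n$, $\Ee_0(n;M)=\Ee_*(n/2;M/2)$ and $\Ee_1(n;M)=2\Ee_\Gamma(n;M)-2\Ee_*(n/2;M/2)$.
\item For $0<M<2$, $\Ee_r(n;M)\ll n^\eps$.
\end{enumerate}
\end{fact}

The period $P_j$ is a central $L$-value, with the approximate functional equation given in \cite[\S6.3]{Ba}. In it we move the contour far to the right for $m>R^{1+\eps}$, and to real part $\eps$ for the other $m$. Stirling's formula then gives, for $R\ge1$ and $R<t_j\le2R$,
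\begin{equation}\label{Pj}
P_j\ll R^{-100}+R^{-1/2+\eps}\int_\R\Big|\sum_{m\le R^{1+\eps}}\frac{\nu_j(m)}{m^{1/2+\eps+iv}}\Big|e^{-v^2/2}\dd v .
\end{equation}

\section{From the first moment to Kloosterman fractions}\label{sec:level}
In this section and the next, $D>1$ is a fundamental discriminant, $\chi=\chi_D$, and $T\ge2$. Let $S^*(T)$ be the part of $S_D(2T)$ with $|t|>T$, except that $S^*(2)=S_D(4)$.

\subsection{The test function}
We take $\phi(x)=(x/T)^2e^{-x/T}$.

\begin{lemma}\label{lem:test}
The transform $\phi^-(t)$ is positive for $t\in\R\cup i(0,1/2)$. It decays exponentially on $\R$, and it is $\gg1/T$ on the range of $S^*(T)$.
\end{lemma}

\begin{proof}
For imaginary $t$, both $K_{2it}(x)$ and $\cosh\pi t$ are positive. For real $t$, write $1/T=\cos\alpha$ with $\pi/3\le\alpha<\pi/2$, and differentiate the classical formula
\[
\int_0^\infty K_{2it}(x)e^{-x\cos\alpha}\dd x=\frac{\pi\sinh2\alpha t}{\sin\alpha\,\sinh2\pi t}
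\]
with respect to $\alpha$. This yields
\[
\phi^-(t)=\frac{\kappa\pi}{2T^2}\cdot\frac{2t\cosh(2\alpha t)\sin\alpha-\sinh(2\alpha t)\cos\alpha}{\sin^3\alpha\,\sinh\pi t}.
\]
For $t>0$ the numerator is at least $2t\cosh(2\alpha t)(\sin\alpha-\alpha\cos\alpha)$, and $\sin\alpha-\alpha\cos\alpha>1/3$. Hence $\phi^-(t)\asymp T^{-2}(1+|t|)e^{-(\pi-2\alpha)|t|}$ on $\R$. Finally, $0<\pi-2\alpha\le\pi/T$.
\end{proof}

\subsection{The geometric side}
For a prime $p\nmid D$ and $(c,p)=1$ define
\[
G_p(c)=\frac1{c\sqrt p}\sum_{n\ge1}\frac{\chi(n)}{\sqrt n}\,S(\bar p,-n;c)\,\phi\Big(\frac{4\pi\sqrt n}{c\sqrt p}\Big).
\]
Put $\psi(x)=16\pi^2\sqrt x\,e^{-4\pi\sqrt x}$ for $x\ge0$, and $\psi(x)=0$ for $x<0$. With $B=c\sqrt p\,T$ we have $n^{-1/2}\phi(4\pi\sqrt n/(c\sqrt p))=B^{-1}\psi(n/B^2)$. So Weil's bound gives
\begin{equation}\label{smallc}
G_p(c)\ll T\tau(c)\sqrt c .
\end{equation}
The Fourier transform $\hat\psi(y)=\int\psi(x)e(-xy)\dd x$ satisfies
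\begin{equation}\label{psi}
y^j\hat\psi^{(j)}(y)\ll_j(1+|y|)^{-3/2}.
\end{equation}
To see this, split the integral at $x=1/|y|$ and integrate by parts twice. The argument uses only the bounds $\psi^{(k)}(x)\ll_kx^{1/2-k}e^{-\sqrt x}$.

Consider the integer matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $ad-bc=D$ and $c>0$, up to adding multiples of the bottom row to the top row. A given bottom row occurs only if $(c,d)\mid D$, and then for $(c,d)$ classes. Hence, for $C,U\ge1/2$,
\begin{equation}\label{count}
\#\{\gamma:\ c\le3C,\ 0<|d|\le3U\}\ll\sum_{\ell\mid D}\ell\cdot\frac C\ell\cdot\frac U\ell\le CU\tau(D).
\end{equation}
Let $\Dd$ be the set of classes with $(a,c)=(b,d)=1$.

\begin{lemma}[Poisson summation]\label{lem:poisson}
There are numbers $\xi(\gamma)\in\{0,\pm1\}$, independent of $p$, such that
\[
G_p(c)=\frac T{\sqrt D}\sum_{\substack{\gamma\in\Dd\\ \text{with lower left entry }c}}\xi(\gamma)\,e\Big(\frac{a\bar p}c\Big)\hat\psi\Big(\frac{pcd\,T^2}D\Big).
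\]
The terms with $d=0$ occur only for $c=D$, and they contribute $O(T)$.
\end{lemma}

\begin{proof}
\emph{The formula.} Open the Kloosterman sum as $\sum^*_{a\bmod c}e((a\bar p-n\bar a)/c)$, and write $\chi(n)=D^{-1/2}\sum_{y\bmod D}\chi(y)e(-ny/D)$. Poisson summation in $n$ gives
\[
G_p(c)=\frac T{\sqrt D}\sideset{}{^*}\sum_{a\bmod c}e\Big(\frac{a\bar p}c\Big)\sum_{y\in\Z}\chi(y)\,\hat\psi\Big(\frac{pcd\,T^2}D\Big),\qquad d=cy+\bar aD .
\]
As $y$ varies, $d$ runs over the solutions of $ad\equiv D\bmod c$. We put $b=(ad-D)/c$ and $\xi(\gamma)=\chi(y)$.

\emph{The second column.} We have $b=ay+D(a\bar a-1)/c$. A prime dividing $b$ and $d$ divides $D$. It therefore divides $ay$ and $cy$, hence $y$, and then $\chi(y)=0$. So only classes in $\Dd$ contribute.

\emph{The terms $d=0$.} Here $b=\pm1$, so $c=D$ and $y=-\bar a$. The sum over $a$ is a Gauss sum of absolute value $\sqrt D$.
\end{proof}

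\subsection{Raising the level}

\begin{proposition}\label{prop:level}
For every prime $p\nmid D$, the sum below converges absolutely, and
\[
S^*(T)\ll pT\,\chi(p)\sum_{(c,p)=1}G_p(c).
\]
\end{proposition}

\begin{proof}
Let $W$ be a smooth compactly supported function on $[0,\infty)$, equal to $1$ near $0$. Apply Fact~\ref{F:kuz}(a) with $q=p$, $m=1$ and the minus sign. Multiply by $\chi(n)n^{-1/2}W(n/H)$, sum over $n$, and let $H\to\infty$.

\emph{The geometric side.} Lemma~\ref{lem:poisson} and \eqref{psi} remain valid with $\psi(x)W(B^2x/H)$ in place of $\psi(x)$, uniformly in $H$ and $c$. So the term of modulus $c$ is $O_{D,T,p}(c^{-3/2})$, and the limit is $\sum_cG_p(c)$.

\emph{A basis.} Holomorphic forms do not occur. In the cuspidal spectrum we take the newforms of level $p$ and, for each $u=u_j$ of level one, the two forms
\[
g_\eta(z)=\frac{u(z)+\eta u(pz)}{\sqrt{2(p+1+\eta\sqrt p\,\lambda_u(p))}},\qquad\eta=\pm1 .
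\]
They are orthonormal, because on $\Gamma_0(p)$ the functions $u(z)$ and $u(pz)$ have squared norm $p+1$ and inner product $\sqrt p\,\lambda_u(p)$. In particular $\sqrt p\,|\lambda_u(p)|<p+1$. Also $g_\eta\circ\sigma_0=\eta g_\eta$.

The same formula with $u=E(\cdot,s)$, $s=1/2+it$, describes the continuous spectrum up to factors of modulus one, since
\[
E_\infty(z,s)+\eta E_0(z,s)=\frac{E(pz,s)+\eta E(z,s)}{p^s+\eta}.
\]
For this $u$ we have $L(1/2,u\otimes\chi)=|L(1/2+it,\chi)|^2$.

\emph{The spectral side.} For each $g$ in this basis, the series
\[
\Lambda_g(s)=\overline{\nu_{g\infty}(1)}\sum_{n\ge1}\nu_{g0}(-n)\chi(n)n^{-s}
\]
is a twisted $L$-function times an elementary factor. It is entire, and in vertical strips it is $\ll|\nu_{g\infty}(1)|^2(1+|s|+|t_g|)^{O(1)}$. By Mellin inversion and the exponential decay of $\phi^-$, the spectral side tends to $\int\phi^-(t_g)\Lambda_g(1/2)\dd g$.

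\emph{Positivity.} For a newform $g$, Fact~\ref{F:L}(a) gives
\[
\chi(p)\Lambda_g(\tfrac12)=\epsilon_g\eta_g\chi(p)\,|\nu_{g\infty}(1)|^2L(\tfrac12,g\otimes\chi)=|\nu_{g\infty}(1)|^2L(\tfrac12,g\otimes\chi)\ge0,
\]
because the central value vanishes unless the root number is $1$. For $u$ of level one, the $n$-th coefficient of $u(pz)$ is $\sqrt p\,\nu_u(n/p)$. Therefore
\[
\Lambda_{g_\eta}(\tfrac12)=\epsilon_u\eta\,\frac{(1+\eta\chi(p))\,|\nu_u(1)|^2L(\frac12,u\otimes\chi)}{2(p+1+\eta\sqrt p\,\lambda_u(p))}.
\]
Only $\eta=\chi(p)$ survives, and the central value vanishes if $\epsilon_u=-1$. So
\[
\chi(p)\sum_{\eta=\pm1}\Lambda_{g_\eta}(\tfrac12)\ge\frac{|\nu_u(1)|^2L(\frac12,u\otimes\chi)}{2(p+1)}\ge0 .
\]
We discard the newforms and the unwanted $t$, and apply Lemma~\ref{lem:test}.
\end{proof}

\upshot{The left-hand side of Proposition~\ref{prop:level} does not depend on $p$, so we are free to average over $p$. By Lemma~\ref{lem:poisson}, the arithmetic dependence on $p$ lies only in $\chi(p)e(a\bar p/c)$.}

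\section{Kloosterman fractions in mean square}\label{sec:frac}

Let $\Dd(C,U)$ be the set of $\gamma\in\Dd$ with $C<c\le2C$ and $U<|d|\le2U$. The heart of the paper is the following estimate.

\begin{proposition}\label{prop:ms}
Let $V\ge2$ and $C,U\ge1/2$ satisfy $CUV\le D^4$, and put $Z=\sqrt{D/(CUV)}$. Let $|\beta_p|\le1$, where $p$ runs over the primes in $(V,2V]$ not dividing $D$. Then
\[
\sum_{\gamma\in\Dd(C,U)}\Big|\sum_{p\nmid c}\beta_p\,e\Big(\frac{a\bar p}c\Big)\Big|^2\ll D^\eps CUV^2\Delta,
\]
where
\[
\Delta=\frac1V+\frac1C+\big(Z+Z^{-1}\big)\frac{V^{1/2}}{D^{1/4}}+(1+Z)^2\frac{V^{3/2}}{D^{1/2}}.
\]
\end{proposition}

\subsection{Sums of Kloosterman sums}

\begin{lemma}\label{lem:kl}
Let $q$ be square-free, $m\ge1$, $(q,Dm)=1$, $K\ge1/2$ and $|a_k|\le1$. Let $\varphi$ be supported on $x\asymp X$, with $\varphi^{(j)}\ll_jX^{-j}$. If $q,m,K,X\le D^{O(1)}$, then
\begin{multline*}
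\sum_{K<k\le2K}a_k\sum_{(c,q)=1}\frac{S(m\bar q,\pm Dk;c)}{c\sqrt q}\,\varphi\Big(\frac{4\pi\sqrt{Dmk}}{c\sqrt q}\Big)\\
\ll D^\eps\,\frac{1+X^{-1/2}}{1+X}\Big(1+X+\frac{D^{1/4}}{\sqrt q}\Big)\Big(1+X+\sqrt{\frac{mK}q}\Big)\sqrt K .
\end{multline*}
\end{lemma}

\begin{proof}
We apply Fact~\ref{F:kuz}(a). By \eqref{hecke}, we may exchange $m$ and $D$ between the two coefficients:
\[
\overline{\nu_{g\infty}(m)}\,\nu_{g0}(\pm Dk)=\sum_{\ell\mid(D,k)}\mu(\ell)\,\overline{\nu_{g\infty}(D/\ell)}\sum_{\ell'\mid(m,k/\ell)}\nu_{g0}\Big(\pm\frac{mk}{\ell\ell'^2}\Big).
\]
Fix $\ell\mid D$ and $\ell'\mid m$. As $k$ varies, $mk/(\ell\ell'^2)$ takes at most $2K$ distinct values, which lie in a dyadic interval below $2mK$. By the Cauchy--Schwarz inequality and both parts of Fact~\ref{F:ls}, the integral over $|t_g|\le R$ of the absolute value of the sum over $k$ is
\[
\ll(DR)^\eps\big(R+D^{1/4}q^{-1/2}\big)\big(R+(mK/q)^{1/2}\big)\sqrt K .
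\]
Now sum over $R=2^j(1+X)$, $j\ge0$, using Fact~\ref{F:kuz}(b).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ms}}
Fix a smooth $w\ge0$ supported in $[1/2,3]$ and equal to $1$ on $[1,2]$. We majorise the sum by inserting $w(c/C)w(|d|/U)$ and dropping one of the two coprimality conditions. If $C\le\sqrt D$ we keep only $(a,c)=1$, and if $C>\sqrt D$ we keep only $(b,d)=1$. Then we open the square.

By \eqref{count}, the terms $p_1=p_2$ contribute $O(D^\eps CUV)$. For the others we may assume $p_1<p_2$. Put $q=p_1p_2$ and $m=p_2-p_1$, so that $(q,Dm)=1$ and $m<V$. We have to bound
\[
\Oo=\sum_{\gamma:\ (c,q)=1}w\Big(\frac cC\Big)w\Big(\frac{|d|}U\Big)e\Big(\frac{am\bar q}c\Big).
\]
Since $\sum_{p_1<p_2}(V/m)^{1/4}\ll V^2$, it is enough to prove
\begin{equation}\label{goal}
\Oo\ll D^\eps(V/m)^{1/4}\,CU\Delta .
\end{equation}

\emph{Case 1: $C\le\sqrt D$. Completion.} The classes with $(a,c)=1$ are parametrised by $c$, an invertible $a\bmod c$, and $d\equiv D\bar a\bmod c$. With $w_0(x)=w(|x|)$, Poisson summation in $d$ gives
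\[
\Oo=U\sqrt q\sum_{k\in\Z}\ \sum_{(c,q)=1}\frac{S(m\bar q,Dk;c)}{c\sqrt q}\,w\Big(\frac cC\Big)\hat w_0\Big(\frac{kU}c\Big).
\]
For $k=0$ we have a Ramanujan sum, bounded by $(m,c)$. These terms give $O(U\tau(m))$, which is covered by the term $1/C$ in $\Delta$. Put $K_0=C/U$. The terms with $|k|>D^\eps K_0$ are negligible. We divide the others according to the sign of $k$ and into ranges $K<|k|\le2K$, with $1/2\le K\le D^\eps K_0$.

\emph{Separation of variables.} On such a range put
\[
v=\frac{|k|}K,\qquad x=\frac{4\pi\sqrt{Dm|k|}}{c\sqrt q},\qquad X=\frac{4\pi\sqrt{DmK}}{C\sqrt q}\asymp Z\Big(\frac mV\cdot\frac K{K_0}\Big)^{1/2}.
\]
The weight becomes $w(\sqrt v\,X/x)\,\hat w_0(K\sqrt v\,x/(K_0X))$. For $v\asymp1$ it is supported on $x\asymp X$, and all its derivatives with respect to $\log v$ and $\log x$ are bounded. By Mellin inversion in $v$, it is an absolutely convergent integral of functions $v^{it}\varphi_t(x)$, with $\varphi_t$ as in Lemma~\ref{lem:kl}.

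\emph{The spectral bound.} Since $C^2\le D$, we have $mK/q\le X^2$. So the last bracket in Lemma~\ref{lem:kl} cancels the denominator $1+X$. Moreover $X\ll D^\eps Z$, and
\[
(1+X^{-1/2})\sqrt K\ll D^\eps(1+Z^{-1/2})(V/m)^{1/4}\sqrt{K_0}.
\]
As $\sqrt q\asymp V$ and $U\sqrt{K_0}=\sqrt{CU}$, the terms with $k\ne0$ contribute
\[
\ll D^\eps(V/m)^{1/4}\sqrt{CU}\,(1+Z^{-1/2})\big(V(1+Z)+D^{1/4}\big).
\]
Finally $\sqrt{CU}=CU\cdot Z\sqrt{V/D}$ and $Z+Z^{1/2}\ll1+Z\ll Z+Z^{-1}$. This gives \eqref{goal}.

\emph{Case 2: $C>\sqrt D$. Reciprocity.} In each class with $(c,q)=1$ choose a representative with $q\mid a$. This determines $b$ modulo $s=q|d|$, and $bc\equiv-D\bmod s$. Since $(b,d)=(D,q)=1$, the residue $b$ is invertible modulo $s$. Conversely, $d$, an invertible $b\bmod s$ and $c\equiv-D\bar b\bmod s$ determine such a class. From $a/c=b/d+D/(cd)$ we get
\[
e\Big(\frac{am\bar q}c\Big)=e\Big(\frac{am}{qc}\Big)=e\Big(\frac{mb}{qd}\Big)e\Big(\frac{mD}{qcd}\Big).
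\]

\emph{Completion and Weil's bound.} Put $F_d(x)=w(x/C)e(mD/(qxd))$. Poisson summation in $c$ gives
\[
\Oo=\sum_dw\Big(\frac{|d|}U\Big)\frac1s\sum_{k\in\Z}\hat F_d\Big(\frac ks\Big)S(\pm m,-Dk;s),
\]
where $\pm$ is the sign of $d$. Since $mD/(qCU)\le Z^2$, we have $\hat F_d(y)\ll C(1+|y|C/(1+Z^2))^{-2}$. Hence $s^{-1}\sum_{k\ne0}|\hat F_d(k/s)|\ll1+Z^2$. The Kloosterman sum is at most $(m,d)$ for $k=0$, and at most $\tau(s)(m,d)^{1/2}s^{1/2}$ in general. Therefore
\[
\Oo\ll D^\eps\big(CV^{-2}+(1+Z^2)U^{3/2}V\big)=D^\eps CU\Big(\frac1{UV^2}+(Z+Z^{-1})\frac{\sqrt{VD}}{C^{3/2}}\Big).
\]
As $C>\sqrt D$, this implies \eqref{goal}.\qed

\subsection{Proof of Theorem~\ref{thm:moment}}
By dyadic summation it suffices to prove the bound for $S^*(T)$. Put
\[
V=D^{1/6}T^{-2/3}+A(\log D)^2 ,
\]
with a large absolute constant $A$. The set $\Pp$ of primes in $(V,2V]$ not dividing $D$ then has $\gg V/\log V$ elements. We average Proposition~\ref{prop:level} over $\Pp$.

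\emph{Step 1: small moduli.} We use \eqref{smallc} for $c\le V$, and Lemma~\ref{lem:poisson} for $c>V$. This gives
\[
S^*(T)\ll D^\eps V^{5/2}T^2+\frac{D^\eps T^2}{\sqrt D}\sum_{\substack{\gamma\in\Dd\\ c>V,\ d\ne0}}\Big|\sum_{\substack{p\in\Pp\\ p\nmid c}}\frac{p\,\chi(p)}{2V}\,e\Big(\frac{a\bar p}c\Big)\hat\psi\Big(\frac{pcd\,T^2}D\Big)\Big| .
\]

\emph{Step 2: dyadic blocks.} Split the sum into the sets $\Dd(C,U)$, with $C\ge V$ and $U\ge1/2$, and put $Y=CUVT^2/D=T^2/Z^2$. On such a set the argument of $\hat\psi$ has size $Y$. For each sign of $d$, \eqref{psi} and Mellin inversion express $\hat\psi$ as an integral of the functions $(pc|d|)^{it}$ against a measure of total mass $O((1+Y)^{-3/2})$. We absorb $p^{it}$ into the coefficients.

If $CUV>D^4$, then \eqref{count} bounds the contribution of the block by $D^{1/2+\eps}Y^{-1/2}$. These blocks contribute $O(1)$ in total. There are $O((\log 2D)^2)$ other blocks. By the Cauchy--Schwarz inequality, \eqref{count} and Proposition~\ref{prop:ms}, each of them contributes
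\[
\ll D^{1/2+\eps}\,\frac{Y}{(1+Y)^{3/2}}\,\Delta^{1/2}\le D^{1/2+\eps}\,\omega\,\Delta^{1/2},\qquad\omega=\min\Big(\frac{T^2}{Z^2},\frac ZT\Big).
\]
For every $Z>0$ we have $\omega\le1$, $\omega^2(Z+Z^{-1})\ll T$ and $\omega(1+Z)\ll T$. Also $C\ge V$. Hence
\begin{equation}\label{four}
S^*(T)\ll D^\eps\big(V^{5/2}T^2+D^{1/2}V^{-1/2}+D^{3/8}T^{1/2}V^{1/4}+D^{1/4}TV^{3/4}\big).
\end{equation}

\emph{Step 3: the choice of $V$.} Put $J=D^{5/12}T^{1/3}$. With our value of $V$, the right-hand side of \eqref{four} is
\[
\ll D^\eps\big(J+T^2+D^{3/8}T^{1/2}+D^{1/4}T\big).
\]
The last two terms equal $J^{9/10}(T^2)^{1/10}$ and $J^{3/5}(T^2)^{2/5}$, so they are at most $J+T^2$.\qed

\section{Non-square discriminants}\label{sec:ns}

\subsection{Hecke eigenvalues and the point \texorpdfstring{$i$}{i}}

\begin{lemma}\label{lem:i}
Let $G\in\{\Gamma,\Gt\}$ and $R,L\ge1$. If $(a_m)$ is supported on the integers $m\le L$ coprime to $w_G$, then
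\[
\sum_{|t_j|\le R}u_j(i)^2\Big|\sum_ma_m\lambda_j(m)\Big|^2\ll L^\eps\Big(R^2\sum_m|a_m|^2+L\Big(\sum_m|a_m|\Big)^2\Big).
\]
\end{lemma}

\begin{proof}
\emph{The kernel.} Let $k_0\ge0$ be a smooth point-pair invariant of total mass $1$ and size $O(R^2)$, supported on distances at most $c_0/R$. If $c_0$ is small, its Selberg transform is at least $1/2$ at all points of the spectrum with $|t|\le R$. The convolution $k=k_0*k_0$ satisfies $0\le k\ll R^2$ and is supported on distances at most $1/R$. Its transform is non-negative on the spectrum, and at least $1/4$ for $|t|\le R$.

\emph{Amplification.} Apply the Hecke operators to the pre-trace formula for $k$ at $(i,i)$; see \cite{IS} and \cite[\S2.5--2.6]{Ba}. Every part of the spectrum contributes non-negatively. By the Hecke relations, the sum in the lemma is
\[
\ll R^2\sum_{m_1,m_2}|a_{m_1}a_{m_2}|\sum_{\ell\mid(m_1,m_2)}\frac{\ell}{\sqrt{m_1m_2}}\,\mathcal N\Big(\frac{m_1m_2}{\ell^2}\Big).
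\]
Here $\mathcal N(n)$ counts the integer matrices of determinant $n$ which move $i$ by a hyperbolic distance $\rho\le1/R$.

\emph{Counting.} The entries of such a matrix satisfy
\[
(a-d)^2+(b+c)^2=2n(\cosh\rho-1)\ll n/R^2,\qquad(a+d)^2+(b-c)^2=4n+(a-d)^2+(b+c)^2 .
\]
So $\mathcal N(n)\ll n^\eps(1+n/R^2)$, by the divisor bound. The term $n/R^2$ gives $O(L^{1+\eps}(\sum|a_m|)^2)$. The term $1$ gives
\[
\ll R^2L^\eps\sum_{\ell}\Big(\sum_{m\le L/\ell}\frac{|a_{\ell m}|}{\sqrt m}\Big)^2\ll R^2L^\eps\sum_m|a_m|^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ns}}
\recall{Now $D=f^2D_0$ and $\delta=M/\sqrt D$. We write $L_j=L(1/2,u_j)$ and $L_j^\chi=L(1/2,u_j\otimes\chi_{D_0})$; both are non-negative.}

Let $R\ge1$ and $d\mid f$. Every sum over $j$ below is restricted to $R<t_j\le2R$. By Fact~\ref{F:L}(b) and Lemma~\ref{lem:i},
\begin{equation}\label{uL}
\sum_ju_j(i)^2L_j^2\ll R^{2+\eps},\qquad\sum_ju_j(i)^2(L_j^\chi)^2\ll(RD_0)^{2+\eps}.
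\end{equation}
We also have
\begin{equation}\label{ul}
\sum_ju_j(i)^2\lambda_j(d)^4\ll f^\eps\min\big(R^2f^{4\theta},\,R^2+f^2\big).
\end{equation}
The first bound follows from $|\lambda_j(d)|\le\tau(d)d^\theta$ and Lemma~\ref{lem:i} with $L=1$. The second is Lemma~\ref{lem:i} applied to $\lambda_j(d)^2=\sum_{\ell\mid d}\lambda_j(\ell^2)$.

By Fact~\ref{F:ns} and \eqref{h}, the cuspidal part of $\Ee(D)$ is
\begin{equation}\label{cusp}
\ll_A\delta D^{1/4}\sum_{d\mid f}\ \sum_{R=2^k}\frac{R^{-1/2}\mathcal B(R)}{(1+\delta R)^A},\qquad
\mathcal B(R)=\sum_j|\lambda_j(d)u_j(i)|\sqrt{\alpha_jL_jL_j^\chi}.
\end{equation}

\emph{Cuspidal part, first bound.} H\"older's inequality gives
\[
\mathcal B(R)\le S_{D_0}(2R)^{1/2}\Big(\sum_ju_j(i)^2\lambda_j(d)^4\Big)^{1/4}\Big(\sum_ju_j(i)^2L_j^2\Big)^{1/4}.
\]
By Theorem~\ref{thm:moment}, \eqref{uL} and \eqref{ul},
\[
R^{-1/2}\mathcal B(R)\ll(DR)^\eps R^{1/2}\min\big\{f^\theta,(1+f/R)^{1/2}\big\}\big(R+D_0^{5/24}R^{1/6}\big).
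\]
The right-hand side increases with $R$, at most polynomially. So \eqref{cusp} is dominated by $R\asymp1/\delta$. Since $f\delta=MD_0^{-1/2}$, it is
\[
\ll D^{1/4+\eps}\,\Xi\,\big(\delta^{-1/2}+D_0^{5/24}\delta^{1/3}\big),
\]
which is the right-hand side of \eqref{new1}.

\emph{Cuspidal part, second bound.} We have $\alpha_j\lambda_j(d)^2=|\nu_j(d)|^2$. By Fact~\ref{F:ls}(b) and both parts of \eqref{uL},
\[
\mathcal B(R)^2\le\sum_j|\nu_j(d)|^2\cdot\sum_ju_j(i)^2L_jL_j^\chi\ll(DR)^\eps\big(R^2+f^{1/2}\big)R^2D_0 .
\]
So \eqref{cusp} is $\ll D^{1/4+\eps}D_0^{1/2}(\delta^{-1/2}+f^{1/4}\delta^{1/2})$, which is the right-hand side of \eqref{new2}.

\emph{Eisenstein part.} The fourth moment of $\zeta$, the convexity bound for $L(s,\chi_{-4})$ and the bound $1/\zeta(1+2it)\ll\log(2+|t|)$ give
\[
\int_{|t|\le2R}|E(i,\tfrac12+it)\zeta(\tfrac12+it)|^2\dd t\ll R^{3/2+\eps}.
\]
By the Cauchy--Schwarz inequality, the Eisenstein part obeys \eqref{cusp} with $R^{3/4+\eps}S_{D_0}(2R)^{1/2}$ in place of $\mathcal B(R)$. Hence it is $\ll D^{1/4+\eps}(\delta^{-1/2}+D_0^{5/24}\delta^{1/3})$. This is admissible in both \eqref{new1} and \eqref{new2}.\qed

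\subsection{Proof of Corollary~\ref{cor}}
After division by $M$, each term in \eqref{new1} and \eqref{new2} decreases at least like $M^{-1/6}$. So it suffices to check that the bound is $O(MD^\eps)$ at the lower end of each range, with the $\eps$ of the range removed.

\emph{(a)} With $\Xi\le f^\theta$, the bound \eqref{new1} is $\ll D^\eps(D^{71/128}M^{-1/2}+D^{7/24}M^{1/3})$. At $M=D^{7/16}$ both terms in the bracket are at most $M$.

\emph{(b)} Let $M=D^{1/8}D_0^{5/16}=f^{1/4}D_0^{7/16}$. The condition $f\le D_0^{1/4}$ gives $D^{1/3}\le M\le D_0^{1/2}$. So $\Xi\le\sqrt2$ and $D^{1/2}M^{-1/2}\le M$, while $D^{1/12}D_0^{5/24}M^{1/3}=M$.

\emph{(c)} Let $M=(DD_0)^{1/3}$. The first term of \eqref{new2} is then $MD^\eps$. The second is no larger, because $f\ge D_0^2$ gives $M\ge D_0f^{1/2}$.\qed

\section{Square discriminants}\label{sec:sq}

We prove Theorem~\ref{thm:sq}. Here $\delta=M/n$.

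\emph{Step 1: one spectral block.} Let $G\in\{\Gamma,\Gt\}$, $(n,w_G)=1$, $d\mid n$ and $R\ge1$. In \eqref{Pj} write the summation variable as $bm$, where $(m,w_G)=1$ and every prime factor of $b$ divides $w_G$. Then $\nu_j(bm)=\nu_j(b)\lambda_j(m)$ and $\lambda_j(d)\nu_j(b)=\nu_j(bd)$. For fixed $b$ and $v$, the Cauchy--Schwarz inequality, Fact~\ref{F:ls}(b) and Lemma~\ref{lem:i} give
\[
\sum_{R<t_j\le2R}|\nu_j(bd)|\,|u_j(i)|\,\Big|\sum_{\substack{m\le R^{1+\eps}/b\\(m,w_G)=1}}\frac{\lambda_j(m)}{m^{1/2+\eps+iv}}\Big|\ll(nR)^\eps\big(R+(bn)^{1/4}\big)R .
\]
We multiply by $b^{-1/2}$ and sum over $b$, which is $1$ or a power of $2$. The term $R^{-100}$ in \eqref{Pj} contributes $O(n^{1/4})$, since $\lambda_j(d)\ll n^{1/4}$. Thus
\[
\sum_{\substack{R<t_j\le2R\\ u_j\ \mathrm{even}}}|\lambda_j(d)u_j(i)P_j|\ll(nR)^\eps R^{1/2}\big(R+n^{1/4}\big).
\]
There are only $O(1)$ forms with $|t_j|\le1$, and they contribute $O(n^{1/4})$.

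\emph{Step 2: summation.} By Fact~\ref{F:sq} and \eqref{h}, summing over $R=2^k$ and $d\mid n$ gives
\begin{equation}\label{EG}
\Ee_G(n;M)\ll n^{1/2+\eps}\big(\delta^{-1/2}+n^{1/4}\delta^{1/2}\big)=n^\eps\big(nM^{-1/2}+n^{1/4}M^{1/2}\big).
\end{equation}

\emph{Step 3: parity.} For odd $n$ the theorem follows from \eqref{EG} and Fact~\ref{F:sq}(a). For even $n$, Fact~\ref{F:sq}(b) gives
\[
\Ee_*(n;M)=2\Ee_\Gamma(n;M)-\Ee_*(n/2;M/2).
\]
We iterate this until $n$ is odd or $M<2$; in the latter case Fact~\ref{F:sq}(c) applies. There are $O(\log2n)$ steps, and the right-hand side of \eqref{EG} decreases when $n$ and $M$ are both halved. So $\Ee_*$ obeys the bound \eqref{EG}. By Fact~\ref{F:sq}(b), so do $\Ee_0$ and $\Ee_1$.

For $M\ge n^{2/3+\eps}$ the error term is $O(M)$. Since $\log\sqrt{n^2+x^2}=\log n+O(1)$ for $|x|\le2M$, the last assertion follows.\qed

\section{Open problems}\label{sec:open}
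One expects the asymptotic formulas to hold for every $M\ge D^\eps$. Our results fall short of this in all cases, and for most $D$ they also fall short of the conditional exponent $1/3$.
\begin{enumerate}[leftmargin=*]
\item \emph{Fundamental discriminants.} By Section~\ref{sec:ns}, the bound $S_D(T)\ll D^\eps(T^2+D^{1/3})$ would give the range $M\ge D^{1/3+\eps}$. We have not proved it. At the limit of our method, $T=D^{1/16}$ and $V=D^{1/8}$, the second application of the Kuznetsov formula involves about $D^{3/8}$ forms. For the sum of $\lambda_g(D)^2$ over them, Fact~\ref{F:ls}(b) gives only $D^{1/2+\eps}$. This is one of the obstacles to going below $7/16$.
\item \emph{Intermediate conductors.} We reach the exponent $1/3$ for $f\asymp D_0^{1/4}$ and for bounded $D_0$. Does it hold for all $f\ge D_0^{1/4}$?
\item \emph{Squares.} For $M\le n^{2/3}$, the proof of Theorem~\ref{thm:sq} already matches what the Ramanujan conjecture gives in \cite{Ba}. Going below $n^{2/3}$ appears to require cancellation between the terms of the spectral sum in Fact~\ref{F:sq}.
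\end{enumerate}

\end{document}
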